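\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
{\bf\large About the fast-reaction limit for searching and handling predators:\\ regularity and optimal rate of convergence in every dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the three-component reaction-diffusion model from which Conforto, Desvillettes and Soresina derived predator-prey cross-diffusion systems with Holling-type II and Beddington-DeAngelis-like responses. In every dimension, for all diffusion rates and without a lower bound on the prey, we prove strong convergence along subsequences for square integrable predator data. All very weak solutions of the limiting systems are classical for positive times. They are unique in the Beddington-DeAngelis case. In the Holling case they are unique if $d\le4$, or if the initial predator density lies in the scale-invariant space $L^{d/2}$. For regular data, not necessarily well prepared, the error is $O(\var)$ in the supremum norm, up to an explicit initial layer. This rate is optimal.
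\end{abstract}

\section{Introduction}
\subsection{General presentation}

Saturating functional responses can be explained by a separation of time scales. If predators alternate quickly between searching for prey and handling it, mass-action encounters produce the Holling-type II response \cite{MD}. Related mechanisms produce responses of Beddington-DeAngelis type \cite{HB}. When the two classes of predators move at different speeds, the same reduction also creates cross diffusion.

This was made rigorous by Conforto, Desvillettes and Soresina \cite{CDS}. Let $N^\var$, $s^\var$, $h^\var$ be the densities of prey, searching predators and handling predators, and let $P^\var:=s^\var+h^\var$. Their model is
\begin{equation}\label{micro}
\begin{aligned}
\pa_tN^\var-d_1\Delta N^\var&=G(N^\var)-F(N^\var,s^\var),\\
\pa_ts^\var-d_2\Delta s^\var&=-\tfrac1\var\big(F(N^\var,s^\var)-\gamma h^\var\big)+\Gamma h^\var-\mu s^\var,\\
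\pa_th^\var-d_3\Delta h^\var&=\tfrac1\var\big(F(N^\var,s^\var)-\gamma h^\var\big)-\mu h^\var,
\end{aligned}
\end{equation}
where
$$G(N):=r_0(1-\eta N)N,\qquad F(N,s):=\frac{\alpha Ns}{1+\xi s}.$$
For $N,P\ge0$, let $H(N,P)$ be the unique $h\in[0,P]$ with $F(N,P-h)=\gamma h$, and set $B:=d_2(P-H)+d_3H$. The formal limit of \eqref{micro} as $\var\to0$ is
\begin{equation}\label{macro}
\begin{aligned}
\pa_tN-d_1\Delta N&=G(N)-\gamma H(N,P),\\
\pa_tP-\Delta B(N,P)&=\Gamma H(N,P)-\mu P.
\end{aligned}
\end{equation}
For $\xi=0$ one finds the Holling-type II response $H=\alpha NP/(\gamma+\alpha N)$. For $\xi>0$ the response is Beddington-DeAngelis-like.

The results of \cite{CDS} concern bounded prey data and predator data in $L^{2+\delta}$. For $\xi=0$, the predator densities converge weakly along a subsequence. Regularity, uniqueness, stability and a.e.\ convergence are obtained in dimension $d\le2$ for H\"older data, the last under a positive lower bound on the initial prey density. For $\xi>0$, a subsequence converges strongly under the same lower bound.

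Soresina, Tang and Tran \cite{STT} then showed that the defect $F(N^\var,s^\var)-\gamma h^\var$ is $O(\var^{1/2})$ in $L^2$ if $\xi>0$, and $O(\var^{1/6})$ in $L^{4/3}$ if $\xi=0$. For $\xi=0$ they proved strong convergence of the predator densities when $d_2$ and $d_3$ are close enough. They left open the removal of this condition for $d\ge3$. Conditions of the same kind appear for enzyme kinetics in \cite{TT}. Global classical solutions of a class of systems containing \eqref{macro} with $\xi=0$ were obtained in dimension two in \cite{JW}. A different system, chemotaxis with signal consumption, was recently treated in all dimensions in \cite{SWY}.

Error estimates are known for neighbouring models. For the triangular Shigesada-Kawasaki-Teramoto system, whose fast-reaction approximation goes back to \cite{IMN}, Bouton \cite{Bo} works in dimension $d\le4$. He obtains the rate $\var^{1/2}$ in $L^\infty_tL^2_x$, the rate $\var$ in $L^2_{t,x}$ for well-prepared data, and interior estimates in higher norms for $d\le3$. Brocchieri and Corrias \cite{BC} obtain rates in energy norms for another class of systems, assuming small cross diffusion and a uniform bound on the solutions.

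Here we remove the restrictions on the dimension and on the diffusion rates for \eqref{micro}, and we find the exact order of the error. Two estimates are combined. The first is a H\"older bound for a potential of $P^\var$. Such bounds were used in \cite{CGV,FMT}, and our comparison with two heat equations follows an idea of Bouton, Desvillettes and Dietert \cite{BDD}. A related comparison argument for the resolvent of a density appears in \cite{FJ}. The second is a maximal regularity estimate, uniform in $\var$, for the adjoint of the switching system. We derive it from a theorem of Lamberton \cite{La}. It extends the duality method of \cite{PS,CDF} to all exponents as soon as the switching rate is continuous, and the first estimate supplies that continuity.

\subsection{Rigorous results of convergence}

Throughout, $\Omega\subset\R^d$ is a smooth bounded connected open set, $d\ge1$, and $Q_T:=(0,T)\times\Omega$. All equations carry homogeneous Neumann conditions. The parameters $d_1,d_2,d_3,r_0,\alpha,\gamma,\Gamma,\mu>0$ and $\eta,\xi\ge0$ are arbitrary, and $0<\var\le1$. The initial data $N_{in},s_{in},h_{in}$ are nonnegative, and $P_{in}:=s_{in}+h_{in}$. For $0<\theta<1$, we write $C^{2+\theta}_\nu$ for the functions of $C^{2+\theta}(\overline\Omega)$ with zero normal derivative.

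For fixed $\var$, the prey density is bounded by the maximum principle, so the reaction terms grow at most linearly. Thus, for data in $L^\infty\times L^2\times L^2$, system \eqref{micro} has a global nonnegative solution $(N^\var,s^\var,h^\var)$, continuous in $L^2(\Omega)$ and classical for $t>0$ (cf.\ \cite{CDS}).

A \emph{very weak solution} of \eqref{macro} is a nonnegative pair $(N,P)$, lying in $L^\infty(Q_T)\times L^2(Q_T)$ for all $T$, such that
\begin{align*}
-\iint N(\pa_t\varphi+d_1\Delta\varphi)&=\int N_{in}\varphi(0)+\iint(G-\gamma H)\varphi,\\
-\iint(P\pa_t\varphi+B\Delta\varphi)&=\int P_{in}\varphi(0)+\iint(\Gamma H-\mu P)\varphi
\end{align*}
for all $\varphi\in C_c^2([0,\infty)\times\overline\Omega)$ with zero normal derivative. We then set $h:=H(N,P)$ and $s:=P-h$.

\begin{thm}\label{thm1}
Let $N_{in}\in L^\infty(\Omega)$ and $s_{in},h_{in}\in L^2(\Omega)$.
\begin{enumerate}
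\item[(i)] Every sequence $\var\to0$ has a subsequence along which $(N^\var,s^\var,h^\var)\to(N,s,h)$, where $(N,P)$ is a very weak solution of \eqref{macro}. The convergence is strong in $L^2(Q_T)$ and in $L^p((\tau,T)\times\Omega)$, for all $p<\infty$ and $0<\tau<T$.
\item[(ii)] Every very weak solution is classical on $(0,\infty)\times\overline\Omega$. If $N_{in},P_{in}\in C^{2+\theta}_\nu$, it belongs to $C^{2+\theta,1+\theta/2}(\overline{Q_T})$ for all $T$.
\item[(iii)] If $\xi>0$, or $d\le4$, or $P_{in}\in L^{d/2}(\Omega)$, the very weak solution is unique, and the whole family converges in (i). If $\xi>0$ or $P_{in}\in L^{\max(2,d)}(\Omega)$, every very weak solution $(N',P')$ with data $(N'_{in},P'_{in})\in L^\infty\times L^2$ satisfies
$$\|N-N'\|_{L^2(Q_T)}+\|P-P'\|_{L^2(Q_T)}\le C_T\big(\|N_{in}-N_{in}'\|_2+\|P_{in}-P_{in}'\|_2\big),$$
where $C_T$ depends on $(N',P')$ only through a bound for $\|N'_{in}\|_\infty$.
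\item[(iv)] If $\eta>0$, every very weak solution is bounded on $[1,\infty)\times\Omega$. Moreover, for each $p<\infty$, the norm $\|P^\var\|_{L^p((t,t+1)\times\Omega)}$ is bounded uniformly in $\var$ and $t\ge1$.
\end{enumerate}
\end{thm}

Part (i) answers the question of \cite{STT}. The space $L^{d/2}$ in (iii) is critical. Indeed, for $\xi=0$ and without the terms $G$ and $\Gamma H-\mu P$, system \eqref{macro} is invariant under $(N,P)\mapsto(N,\lambda^2P)(\lambda^2t,\lambda x)$, which preserves the $L^{d/2}$ norm of $P_{in}$.

\subsection{Study of the rate of convergence}

Set $h_0:=H(N_{in},P_{in})$ and $s_0:=P_{in}-h_0$. The initial layer $\ell(\sigma,x)$ solves, for each $x$, the ordinary differential equation
\begin{equation}\label{layer}
\pa_\sigma\ell=F(N_{in},s_0-\ell)-\gamma(h_0+\ell),\qquad\ell(0)=h_{in}-h_0.
\end{equation}
It satisfies $|\ell(\sigma)|\le e^{-\gamma\sigma}|h_{in}-h_0|$, and so vanishes for well-prepared data.

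\begin{thm}\label{thm2}
Let $N_{in},s_{in},h_{in}\in C^{2+\theta}_\nu$, and let $(N,P)$ be the global classical solution of \eqref{macro} given by Theorem \ref{thm1}. For every $T>0$ there is $C_T$ such that, for all $\var\in(0,1]$,
\begin{equation}\label{rate}
|N^\var-N|+|P^\var-P|+|h^\var-h-\ell(t/\var,x)|\le C_T\,\var\qquad\text{on }\overline{Q_T}.
\end{equation}
If $N_{in}\not\equiv0$ and $R:=\pa_th-d_3\Delta h+\mu h$ does not vanish identically on $Q_T$, then
\begin{equation}\label{sharp}
\liminf_{\var\to0}\ \var^{-1}\big(\|N^\var-N\|_{L^\infty(Q_T)}+\|P^\var-P\|_{L^\infty(Q_T)}\big)>0.
\end{equation}
For every choice of the parameters, these two conditions hold for some well-prepared data.
\end{thm}

In particular, the solutions of \eqref{micro} are bounded on $Q_T$ uniformly in $\var$.

\section{Passage to the limit in the microscopic model}

We fix $T>0$. Constants $C$ may depend on $T$, $\Omega$, the parameters and the exponents, but never on $\var$. We write $L_i:=\pa_t-d_i\Delta$, $d_-:=\min(d_2,d_3)$, $d_+:=\max(d_2,d_3)$ and $\I f(t):=\int_0^tf$. For an interval $I$, the space
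$$\W_p(I):=W^{1,p}(I;L^p(\Omega))\cap L^p(I;W^{2,p}(\Omega))$$
is understood to include the Neumann condition. Scalar maximal $L^p$ regularity, Schauder theory and the parabolic Sobolev embeddings are used as in \cite{LSU}.

Let $S(t)=e^{t\Delta}$ be the Neumann heat semigroup and $K_t$ its kernel. On bounded time intervals one has (see \cite{GS})
\begin{equation}\label{gauss}
K_t(x,y)\ge C^{-1}t^{-d/2}e^{-C|x-y|^2/t},\qquad K_t(x,y)+t|\pa_tK_t(x,y)|\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},
\end{equation}
as well as the classical bound $\|\nabla S(t)f\|_\infty\le Ct^{-1/2}\|f\|_\infty$.

By the implicit function theorem, $H$ is smooth on $[0,\infty)^2$, with $H_P=F_s/(\gamma+F_s)$ and $H_N=F_N/(\gamma+F_s)$. Hence
\begin{equation}\label{HB}
0\le H_P\le1,\qquad d_-\le B_P\le d_+,\qquad|H_N|+|B_N|\le\frac{CP}{1+\xi P}.
\end{equation}

We let $\var=0$ stand for an arbitrary very weak solution of \eqref{macro}, and we often drop the superscript $\var$. For all $\var\in[0,1]$ we have $0\le N\le e^{r_0t}\|N_{in}\|_\infty$, and
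\begin{equation}\label{kolm}
\pa_tP-\Delta(AP)=cP,\qquad d_-\le A\le d_+,\qquad|c|\le\Gamma+\mu,
\end{equation}
where $A$ and $c$ are measurable functions with $AP=d_2s+d_3h$ and $cP=\Gamma h-\mu P$.

\subsection{Estimates with measurable coefficients}

The first lemma is a form of the classical $L^2$ duality estimate \cite{PS}.

\begin{lem}\label{L2}
Let $U,f,g\in L^2(Q_T)$ and $U_0\in L^2(\Omega)$. Suppose that $\pa_tU-\Delta(bU+g)=cU+f$ and $U(0)=U_0$ in the very weak sense, with $d_-\le b\le d_+$ and $|c|\le C$. Then, for $t\le T$,
$$\|U\|_{L^2(Q_t)}\le C\big(\sqrt t\,\|U_0\|_2+\|g\|_{L^2(Q_t)}+\|\I f\|_{L^2(Q_t)}\big).$$
\end{lem}

\begin{proof}
The function $w:=\I(bU+g)$ satisfies $U-\Delta w=U_0+\I(cU+f)$, so $w\in\W_2(0,T)$. Multiplying by $\pa_tw$ gives
$$\iint_{Q_t}U(bU+g)+\frac12\|\nabla w(t)\|_2^2=\iint_{Q_t}(bU+g)\big(U_0+\I(cU+f)\big).$$
Young's inequality and Gronwall's lemma conclude the proof.
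\end{proof}

For $1\le p\le\infty$ we define the nonincreasing function $M_p(\tau):=\|S(d_-\tau)P_{in}\|_p$.

\begin{lem}\label{pot}
There is $\vartheta\in(0,1/2]$ such that, for $\var\in[0,1]$ and $0<\sigma\le\tau\le T$,
\begin{align}
\Big\|\int_\tau^{5\tau}P\,dt\Big\|_{L^p(\Omega)}&\le C\tau M_p(\tau),\label{pot1}\\
\|S(d_1\sigma)P(t)\|_\infty&\le CM_\infty(\tau)\,(\sigma/\tau)^{\vartheta-1}\qquad\text{for a.e. }t\in(2\tau,5\tau).\label{pot2}
\end{align}
The constants do not depend on the initial data.
\end{lem}

\begin{proof}
Set $\lambda:=1/\tau$ and $u:=(\lambda-\Delta)^{-1}P\ge0$. By \eqref{kolm}, $u\in\W_2(0,5\tau)$ and
\begin{equation}\label{ueq}
\pa_tu=-AP+\mathcal R,\qquad\mathcal R:=(\lambda-\Delta)^{-1}\big((\lambda A+c)P\big),\qquad|\mathcal R|\le C\lambda u.
\end{equation}
Since $\Delta u=\lambda u-P$ and $P\ge0$, we get $\pa_tu-d_-\Delta u\le C\lambda u$ and $\pa_tu-d_+\Delta u\ge-C\lambda u$. Thus, for $0<\rho\le t\le5\tau$,
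\begin{equation}\label{sandwich}
e^{-C\rho/\tau}S(d_+\rho)u(t-\rho)\le u(t)\le e^{C\rho/\tau}S(d_-\rho)u(t-\rho).
\end{equation}
The outer terms are continuous in $(\rho,x)$, so the exceptional null set in $x$ does not depend on $\rho$. Taking $\rho=t$ gives $\|u(t)\|_p\le C\tau M_p(\tau)$ for $t\in[\tau,5\tau]$. Integrating \eqref{ueq} over $(\tau,5\tau)$ then proves \eqref{pot1}.

Let $\bar u:=\tau M_\infty(\tau)$. For $\beta>0$, consider the finite number
$$Y:=\sup_{\tau<t\le5\tau}\ \operatorname*{ess\,sup}_{x,y}\ (t-\tau)^\vartheta\,\frac{|u(t,x)-u(t,y)|}{(\beta+|x-y|)^{2\vartheta}}.$$
Fix $t,x,y$ and put $\rho:=(\beta+|x-y|)^2$. If $t-\tau<2\rho$, the quotient is at most $C\bar u$.

Otherwise, consider the probability densities $\nu_1:=K_{d_-\rho}(x,\cdot)$ and $\nu_2:=K_{d_+\rho}(y,\cdot)$. By \eqref{gauss}, both exceed $\rho^{-d/2}/C$ on the part of $\Omega$ within distance $\sqrt\rho$ of $x$. This set has measure at least $\rho^{d/2}/C$. Hence $\nu_i=c_0\nu+(1-c_0)\nu_i'$ for some probability densities $\nu,\nu_1',\nu_2'$ and a constant $c_0\in(0,1/2]$. Since $\nu_i'\le2\nu_i$, the upper bound in \eqref{gauss} gives
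$$\iint(\beta+|x'-y'|)\,\nu_1'(x')\nu_2'(y')\,dx'dy'\le C_1\sqrt\rho.$$
Neither $c_0$ nor $C_1$ depends on $\vartheta$. By \eqref{sandwich} and Jensen's inequality,
\begin{align*}
u(t,x)-u(t,y)&\le(1-c_0)\iint\big(u(t-\rho,x')-u(t-\rho,y')\big)\nu_1'(x')\nu_2'(y')\,dx'dy'+C\bar u\rho/\tau\\
&\le(1-c_0)\,Y\,\Big(\frac{2C_1^2\rho}{t-\tau}\Big)^\vartheta+C\bar u\rho/\tau.
\end{align*}
We choose $\vartheta$ so small that $(1-c_0)(2C_1^2)^\vartheta\le1-c_0/2$. Then $Y\le(1-c_0/2)Y+C\bar u$, so $Y\le C\bar u$ uniformly in $\beta$. Letting $\beta\to0$, we find
$$|u(t,x)-u(t,y)|\le C\bar u\,\tau^{-\vartheta}|x-y|^{2\vartheta}\qquad\text{for }t\in[2\tau,5\tau].$$
Finally,
$$S(\sigma)P(t)(x)=\lambda S(\sigma)u(t)(x)-\int_\Omega\pa_\sigma K_\sigma(x,y)\big(u(t,y)-u(t,x)\big)\,dy.$$
We replace $\sigma$ by $d_1\sigma$ and use \eqref{gauss} to get \eqref{pot2}.
\end{proof}

\subsection{Maximal regularity for the adjoint switching system}

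On an interval $I=(t_0,t_0+\tau)$ with $\tau\le T$, we consider
\begin{equation}\label{dual}
L_2\varphi+aq=k_1,\qquad L_3\psi-\gamma q=k_2,\qquad\varphi-\psi=\var q,\qquad\varphi(t_0)=\psi(t_0)=0.
\end{equation}
The coefficient $a$ is allowed to vanish.

\begin{lem}\label{MR}
Let $1<p<\infty$ and $\bar a>0$. There is $\delta>0$, independent of $\tau$ and $\Lambda$, with the following property. Let $a:I\times\Omega\to[0,\bar a]$ be measurable. Suppose that some $\tilde a$ satisfying the Neumann condition obeys
\begin{equation}\label{approx}
|a-\tilde a|\le\delta,\qquad|\pa_t\tilde a|+|\Delta\tilde a|+|\nabla\tilde a|^2\le\Lambda/\tau.
\end{equation}
Then, for all $\var\in[0,1]$ and all bounded $k_1,k_2$, problem \eqref{dual} has a solution with $\varphi,\psi\in\W_p(I)\cap\W_2(I)$, $q\in L^p\cap L^2$, and
\begin{equation}\label{MRest}
\|\pa_t(\varphi,\psi)\|_p+\|\Delta(\varphi,\psi)\|_p+\|q\|_p\le C\|(k_1,k_2)\|_p.
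\end{equation}
The constant depends on $p,\bar a,\Lambda,T$, but not on $\var$ or $\tau$.
\end{lem}

\begin{proof}
For $\var>0$ the system has bounded coefficients, hence a solution in every $\W_r(I)$, $1<r<\infty$. It suffices to prove \eqref{MRest} in this case. Indeed, we may choose $\delta$ to suit both exponents $p$ and $2$, and then obtain the case $\var=0$ by a weak limit.

\emph{Constant coefficients.} If $a=0$, then $\varphi$ is estimated by scalar maximal regularity. Next, $(\var L_3+\gamma)q=L_3\varphi-k_2$ gives $\gamma\|q\|_p\le\|L_3\varphi-k_2\|_p$, and $\psi$ is estimated from its equation. By absorbing $aq$, we get the same result for $0\le a\le a_0$, where $a_0>0$ is small and independent of $\var$.

For $a\in[a_0,\bar a]$ we use Lamberton's theorem \cite{La}. It states that if $\mathcal A\ge0$ is self-adjoint on $L^2(X)$, with $X$ $\sigma$-finite, and $e^{-t\mathcal A}$ is a contraction on every $L^r(X)$, $1\le r\le\infty$, then the solution of $\pa_tw+\mathcal Aw=k$, $w(0)=0$, satisfies $\|\pa_tw\|_p\le C\|k\|_p$ on $(0,T)\times X$. The constant can be taken independent of $\mathcal A$ and $X$, as one sees by applying the theorem to the direct sum of a sequence of such operators.

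Let $X$ consist of two copies of $\Omega$, with measures $\gamma\,dx$ and $a\,dx$. After elimination of $q$, system \eqref{dual} is the evolution equation of the Dirichlet form
$$\gamma d_2\int|\nabla\varphi|^2+ad_3\int|\nabla\psi|^2+\frac{a\gamma}\var\int(\varphi-\psi)^2.$$
So the theorem applies, and bounds $\pa_t\varphi$ and $\pa_t\psi$. We now divide the two equations by $d_2$ and $d_3$ and subtract:
$$-\var\Delta q+\Big(\frac a{d_2}+\frac\gamma{d_3}\Big)q=\frac{k_1-\pa_t\varphi}{d_2}-\frac{k_2-\pa_t\psi}{d_3}.$$
Contractivity of the Neumann resolvent bounds $q$, and the equations then bound $\Delta\varphi$ and $\Delta\psi$. Thus \eqref{MRest} holds with a single constant $C_0$ for all constant $a\in[0,\bar a]$.

\emph{Variable coefficients.} Take $\delta:=1/(6C_0)$. Let $(\zeta_j)$ be a finite smooth partition of unity on $[-\delta,\bar a+\delta]$, with $\zeta_j$ supported within distance $2\delta$ of a point $a_j\in[0,\bar a]$. The functions $\chi_j:=\zeta_j(\tilde a)$ satisfy the Neumann condition, and $|a-a_j|\le3\delta$ where $\chi_j\ne0$. The triple $\chi_j(\varphi,\psi,q)$ solves \eqref{dual} with coefficient $a_j$ and right-hand sides
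$$\chi_jk_1+(a_j-a)\chi_jq+\varphi L_2\chi_j-2d_2\nabla\chi_j\cdot\nabla\varphi,\qquad\chi_jk_2+\psi L_3\chi_j-2d_3\nabla\chi_j\cdot\nabla\psi.$$
For each $j$, the term $(a_j-a)\chi_jq$ is absorbed. Let $Y(t)$ be the left-hand side of \eqref{MRest} computed on $(t_0,t)\times\Omega$. Summing over $j$ gives, with norms on that cylinder,
$$Y(t)\le C\big(\|(k_1,k_2)\|_p+\tau^{-1}\|(\varphi,\psi)\|_p+\tau^{-1/2}\|\nabla(\varphi,\psi)\|_p\big).$$
The last term is removed by the inequality $\tau^{-1/2}\|\nabla w\|_p\le\iota\|\Delta w\|_p+C_\iota\tau^{-1}\|w\|_p$ with $\iota$ small. Since $\|(\varphi,\psi)(t)\|_{L^p(\Omega)}\le\tau^{1-1/p}Y(t)$, we arrive at
$$Y(t)^p\le C\|(k_1,k_2)\|_p^p+C\tau^{-1}\int_{t_0}^tY^p.$$
Gronwall's lemma gives \eqref{MRest}.
\end{proof}

The assumptions are invariant under time reversal, so the lemma also holds for the backward problem.

\begin{prop}\label{Lp}
Let $\var\in[0,1]$, $1<p<\infty$, $0<\tau\le T$ and $\tau M_\infty(\tau)\le M$. Then
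\begin{equation}\label{Lp1}
\|P\|_{L^p((4\tau,5\tau)\times\Omega)}\le C\tau^{1/p}\big(1+M_p(\tau)\big),
\end{equation}
where $C$ depends on the data only through $M$ and $\|N_{in}\|_\infty$.
\end{prop}

\begin{proof}
Set $a:=0$ if $\xi>0$, and $a:=\alpha N$ if $\xi=0$. In both cases $|F(N,s)-as|\le C$.

We check \eqref{approx} on $I=(3\tau,5\tau)$ when $\xi=0$. For $\beta\in(0,1)$ and $\rho:=\beta\tau$, define $\tilde a(t):=\alpha S(d_1\rho)N(t-\rho)$. Since $|L_1N|\le C(1+P)$, Duhamel's formula and \eqref{pot2} give
$$|a-\tilde a|(t)\le C\int_0^\rho\big(1+\|S(d_1\sigma)P(t-\sigma)\|_\infty\big)\,d\sigma\le C(1+M)\beta^\vartheta.$$
We fix $\beta$ so that this is at most the number $\delta$ of Lemma \ref{MR} for the exponent $p'$. As $N$ is bounded, $|\Delta\tilde a|+|\nabla\tilde a|^2\le C/\rho$. Moreover $\pa_t\tilde a=d_1\Delta\tilde a+\alpha S(d_1\rho)(L_1N)(t-\rho)$ is bounded by $C/\tau$, again by \eqref{pot2}. So \eqref{approx} holds.

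Let $k\ge0$ be bounded, and let $(\varphi,\psi,q)$ solve the backward version of \eqref{dual} on $I$ with $k_1=k_2=k$. Take a cutoff $0\le\chi(t)\le1$, vanishing near $3\tau$ and equal to $1$ on $[4\tau,5\tau]$, with $|\chi'|\le C/\tau$. Testing the predator equations with $\chi\varphi$ and $\chi\psi$ gives
$$\iint\chi Pk=\iint\chi'(s\varphi+h\psi)+\iint\chi\big[(\Gamma h-\mu s)\varphi-\mu h\psi-(F-as)q\big].$$
This also holds for $\var=0$, because then $\varphi=\psi\in\W_2(I)$ and $F=\gamma h$. Now
$$\big\|\sup_{t\in I}(|\varphi|+|\psi|)\big\|_{L^{p'}(\Omega)}\le C\tau^{1/p}\|\pa_t(\varphi,\psi)\|_{p'}\le C\tau^{1/p}\|k\|_{p'}.$$
Using \eqref{pot1} and the bound on $q$, we obtain $\iint\chi Pk\le C\tau^{1/p}(M_p(\tau)+1)\|k\|_{p'}$. This proves \eqref{Lp1}.
\end{proof}

We record two consequences. First, $M_\infty(\tau)\le C\tau^{-d/2}\|P_{in}\|_1$. By \eqref{Lp1} and maximal regularity for the prey equation, we get, uniformly in $\var\in[0,1]$,
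\begin{equation}\label{interior}
\|P\|_{L^p((\tau,T)\times\Omega)}+\|N\|_{\W_p(\tau,T)}\le C_{\tau,p}\qquad(0<\tau<T,\ 1<p<\infty).
\end{equation}

Second, suppose that $P_{in}\in L^{r}(\Omega)$ with $\max(2,d/2)\le r<\infty$. Then $\tau M_\infty(\tau)$ is bounded on $(0,T]$. We sum the $p$-th powers of \eqref{Lp1} over $\tau_j=\frac T5(\frac45)^j$, $j\ge0$, and use the monotonicity of $M_p$. For $p=r(d+2)/d$ this gives
\begin{equation}\label{critical}
\|P\|_{L^p(Q_T)}^p\le C\Big(1+\int_0^TM_p(t)^p\,dt\Big)\le C\big(1+\|P_{in}\|_r^p\big).
\end{equation}
The last step is the energy estimate for $(S(d_-t)P_{in})^{r/2}$, together with the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2(d+2)/d}$.

\subsection{Proof of Theorem \ref{thm1}}

\emph{Strong convergence.} We use the functional introduced in \cite{CDS}:
$$\mathcal E:=\int_\Omega\Big(\frac\gamma2h^2+N\Psi(s)\Big),\qquad\Psi(s):=\int_0^s\frac{\alpha y}{1+\xi y}\,dy\le\frac\alpha2s^2.$$
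Since $N\Psi'(s)=F$ and $\int N\Psi'(s)\Delta s=-\int N\Psi''(s)|\nabla s|^2+\int\Psi(s)\Delta N$, we have
$$\frac{d\mathcal E}{dt}+\gamma d_3\int|\nabla h|^2+\frac1\var\int(F-\gamma h)^2\le\int\Psi(s)(\pa_tN+d_2\Delta N)+\Gamma\int Fh.$$
We multiply by a time cutoff vanishing near $t=0$ and use \eqref{interior}. It follows that $\nabla h^\var$ and $\var^{-1/2}(F(N^\var,s^\var)-\gamma h^\var)$ are bounded in $L^2((\tau,T)\times\Omega)$ for every $\tau>0$.

The energy estimate for $L_2P=(d_3-d_2)\Delta h+\Gamma h-\mu P$, with a time cutoff, now bounds $P^\var$ in $L^2(\tau,T;H^1)$ and $\pa_tP^\var$ in $L^2(\tau,T;(H^1)')$. By the Aubin-Lions lemma and a diagonal argument, a subsequence of $(N^\var,P^\var)$ converges a.e.\ and in $L^2((\tau,T)\times\Omega)$, for all $\tau,T$. The map $y\mapsto\gamma y-F(N,P-y)$ has derivative at least $\gamma$ on $[0,P]$, so
$$|h^\var-H(N^\var,P^\var)|\le\gamma^{-1}|F(N^\var,s^\var)-\gamma h^\var|.$$
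Hence $h^\var$ and $s^\var$ converge as well. By \eqref{interior}, the convergence holds in every $L^p((\tau,T)\times\Omega)$, $p<\infty$. Lemma \ref{L2} gives $\|P^\var\|_{L^2(Q_\tau)}\le C\sqrt\tau\,\|P_{in}\|_2$, so it also holds in $L^2(Q_T)$. We can therefore pass to the limit in the very weak form of the prey equation and of the sum of the predator equations. This proves (i).

\medskip
\emph{Regularity.} Suppose that, on an interval $I=(t_0,T)$,
\begin{equation}\label{regsetting}
\pa_tP-\Delta B(N,P)=f,\qquad P,f\in L^p(I\times\Omega),\quad N\in\W_p(I)\quad\text{for all }p<\infty.
\end{equation}
We claim that $P$ is H\"older continuous on $[t_1,T]\times\overline\Omega$ for each $t_1>t_0$.

Write $D_\sigma w(t):=w(t)-w(t-\sigma)$. By \eqref{HB}, $D_\sigma B(N,P)=bD_\sigma P+g$, with $d_-\le b\le d_+$ and $|g|\le CP(t-\sigma)|D_\sigma N|$. For a cutoff $\chi(t)$ vanishing near $t_0$ and for small $\sigma$, the function $U:=\chi D_\sigma P$ solves
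$$\pa_tU-\Delta(bU+\chi g)=\chi D_\sigma f+\chi'D_\sigma P.$$
Both $\chi g$ and the time primitive of the right-hand side are $O(\sigma)$ in $L^2$. Lemma \ref{L2} then shows that $\pa_tP\in L^2$ away from $t_0$.

There, $z:=B(N,P)$ satisfies $\Delta z=\pa_tP-f\in L^2$ and $\pa_tz\in L^2$, so $z\in\W_2$. By \eqref{HB}, $P$ is a smooth function of $(N,z)$, and $|\nabla P|\le C(|\nabla z|+P|\nabla N|)\in L^2$. Thus $P$ is an energy solution of the conormal problem for
$$\pa_tP-\operatorname{div}(B_P\nabla P+B_N\nabla N)=f.$$
The coefficient $B_P$ lies in $[d_-,d_+]$, and $B_N\nabla N$ and $f$ lie in $L^p$ with $p>d+2$. Under these conditions, the De Giorgi-Nash theorem (\cite[Ch.\ III]{LSU}, \cite[Ch.\ VI]{Li}) gives H\"older continuity up to $\pa\Omega$ at later times, with a bound in terms of $\|P\|_2$, $\|B_N\nabla N\|_p$ and $\|f\|_p$. This proves the claim.

By \eqref{interior}, every very weak solution satisfies \eqref{regsetting} for all $t_0>0$. Schauder theory then applies first to the prey equation, and next to
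\begin{equation}\label{zeq}
\pa_tz-B_P\Delta z=B_N\pa_tN+B_P(\Gamma H-\mu P),
\end{equation}
both localized by a time cutoff. The Schauder solution of \eqref{zeq} coincides with $z$, since this linear problem has at most one solution in $\W_2$ (multiply the equation of a difference $w$ by $-\Delta w$). Hence $(N,P)$ is classical for $t>0$.

If $N_{in},P_{in}\in C^{2+\theta}_\nu$, then \eqref{critical} gives $P\in L^p(Q_T)$ and $N\in\W_p(0,T)$ for all $p<\infty$. We extend $(N,P)$ by $(N_{in},P_{in})$ for $t<0$. Then \eqref{regsetting} holds on $(-1,T)$, with $f=-\Delta B(N_{in},P_{in})$ for $t<0$. So $P$ is H\"older continuous on $\overline{Q_T}$. Schauder theory on $[0,T]$ gives $N,z\in C^{2+\theta',1+\theta'/2}$ for some $\theta'>0$, and a second application gives $\theta'=\theta$. This proves (ii).

\medskip
\emph{Uniqueness and stability.} Set $U:=P-P'$ and $n:=N-N'$. Let $V:=1$ if $\xi>0$, and $V:=1+P$ if $\xi=0$. By \eqref{HB} and Lemma \ref{L2},
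\begin{equation}\label{Uest}
\|U\|_{L^2(Q_t)}\le C\big(\|U(0)\|_2+\|Vn\|_{L^2(Q_t)}\big),\qquad|L_1n|\le C(|U|+V|n|).
\end{equation}
Under the assumptions of (iii), estimate \eqref{critical} shows that $V\in L^{p_*}(Q_T)$, where $p_*:=\max(2,d/2)\,(d+2)/d$. Define $r<\infty$ by $1/r=1/2-1/p_*$. Since $p_*\ge(d+2)/2$, we have $\W_2(0,T)\subset L^r(Q_T)$.

Write $n=S(d_1t)n(0)+\tilde n$, and set
$$X(t):=\|\tilde n\|_{L^r(Q_t)}<\infty,\qquad\mathcal D:=\|U(0)\|_2+\|V\,S(d_1\cdot)n(0)\|_{L^2(Q_T)}.$$
Maximal regularity and \eqref{Uest} give $X(t)\le C_2(\mathcal D+\|V\tilde n\|_{L^2(Q_t)})$. We split $(0,T)$ into finitely many intervals $(t_j,t_{j+1})$ on which the $L^{p_*}$ norm of $V$ is at most $1/(2C_2)$. By H\"older's inequality, $X(t_{j+1})\le C(\mathcal D+X(t_j))$. Hence $X(T)\le C\mathcal D$, and then $\|U\|_2+\|n\|_2\le C\mathcal D$.

Equal data give $\mathcal D=0$, which proves uniqueness. If $\xi>0$ or $P_{in}\in L^{\max(2,d)}$, then $V\in L^{d+2}(Q_T)$ by \eqref{critical}. Since $\|S(d_1\cdot)n(0)\|_{L^{2(d+2)/d}(Q_T)}\le C\|n(0)\|_2$, we get $\mathcal D\le C(\|U(0)\|_2+\|n(0)\|_2)$. This proves (iii).

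\medskip
\emph{Bounds for large times.} If $\eta>0$, then $N\le\max(\|N_{in}\|_\infty,1/\eta)$. For $\var\in[0,1]$, the quantity $\mathcal M:=\int(\Gamma N+\gamma P+\var\Gamma h)$ satisfies
$$\mathcal M'=\Gamma\int G(N)-\mu\int(\gamma P+\var\Gamma h)\le C-\mu\mathcal M.$$
So $\|P(t)\|_1$ is bounded uniformly in $t$ and $\var$. We apply Proposition \ref{Lp} with $\tau=1/5$, taking an arbitrary $t_0>0$ as initial time. This bounds $P$ in $L^p((t_0+\frac45,t_0+1)\times\Omega)$ uniformly in $t_0$ and $\var$. For $\var=0$, maximal regularity for $N$ and the De Giorgi-Nash bound above turn this into a uniform pointwise bound for $t\ge1$. This proves (iv).\qed

\section{Analysis of the rate of convergence}

We fix $p$ so large that $\kappa:=(d+2)/(2p)<\theta/2$.

\subsection{The linearized system}

Let $a\in C^{2,1}(\overline{Q_T})$ be nonnegative and satisfy the Neumann condition. We consider mild solutions $W=(u,v)$ of
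\begin{equation}\label{lin}
L_2u+\frac{au-\gamma v+g}\var=f_1,\qquad L_3v-\frac{au-\gamma v+g}\var=f_2,\qquad W(0)=W_0,
\end{equation}
with bounded data $W_0$, $f=(f_1,f_2)$ and $g$.

\begin{lem}\label{sup}
If $f=f'+f''$ and $g=g'+g''$, then for all $t\le T$ and $\var\in(0,1]$,
\begin{multline*}
\|W\|_{L^\infty(Q_t)}\le C\Big(\|W_0\|_\infty+\|f'\|_{L^1(0,t;L^\infty)}+\|f''\|_{L^p(Q_t)}\\
+\var^{-\kappa}\|g'\|_{L^\infty(Q_t)}+\|g''\|_{C^{\theta,\theta/2}(\overline{Q_T})}\Big).
\end{multline*}
\end{lem}

\begin{proof}
By linearity we treat the five data separately. By truncating $f',f'',g'$ after time $t$, we may take $t=T$.

\emph{The data $W_0$ and $f'$.} The system is cooperative. Fix a starting time $t_0$, and choose $C_3>0$ with $\gamma^2C_3\ge\|L_3a\|_\infty$. Let $\omega$ solve
$$\omega'=\gamma C_3\omega+\frac\gamma\var e^{-\gamma(t-t_0)/\var},\qquad\omega(t_0)=1,$$
so that $1\le\omega\le2e^{\gamma C_3T}$. Set
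$$u_*:=\omega,\qquad v_*:=(a/\gamma+\var C_3)\,\omega+e^{-\gamma(t-t_0)/\var}.$$
Then $(au_*-\gamma v_*)/\var=-\omega'$. Therefore
\begin{align*}
L_2u_*+\frac{au_*-\gamma v_*}\var&=0,\\
L_3v_*-\frac{au_*-\gamma v_*}\var&=\Big(\frac{L_3a}\gamma+\gamma C_3\Big)\omega+\Big(\frac a\gamma+\var C_3\Big)\omega'\ge0.
\end{align*}
Thus $(u_*,v_*)$ is a bounded supersolution of the homogeneous system, and both components are at least $1$ at $t_0$. The evolution operator is therefore bounded on $L^\infty$, uniformly in $\var$ and $t_0$. Duhamel's formula handles $W_0$ and $f'$.

\emph{Estimates in $L^p$.} Let $W_0=0$. We test \eqref{lin} with the backward solution of \eqref{dual}, and find
$$\iint(uk_1+vk_2)=\iint(f_1\varphi+f_2\psi-gq)=-\iint(\I f_1\,\pa_t\varphi+\I f_2\,\pa_t\psi+gq).$$
Lemma \ref{MR}, with $\tilde a=a$ and exponent $p'$, yields
\begin{equation}\label{linLp}
\|W\|_p\le C(\|\I f\|_p+\|g\|_p).
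\end{equation}
Suppose that $g=0$. For $t<0$, extend $W$ and $f$ by zero and $a$ by $a(0)$. Then $D_\sigma W$ solves \eqref{lin} with sources $D_\sigma f$ and $(D_\sigma a)u(t-\sigma)$ in place of $f$ and $g$. So \eqref{linLp} gives $\|D_\sigma W\|_p\le C\sigma\|f\|_p$, that is, $\|\pa_tW\|_p\le C\|f\|_p$. The function $z:=d_2u+d_3v$ satisfies $\Delta z=\pa_t(u+v)-f_1-f_2$. Hence
\begin{equation}\label{linW}
\|z\|_{\W_p}\le C\|f\|_p\qquad\text{if }W_0=0,\ g=0.
\end{equation}

\emph{The data $f''$ and $g'$.} Still with $W_0=0$, we have $\var L_3v+(\gamma+ad_3/d_2)v=az/d_2+g+\var f_2$. The comparison principle and $\kappa<1$ give
\begin{equation}\label{recover}
\|W\|_\infty\le C(\|z\|_\infty+\|g\|_\infty+\|f_2\|_p).
\end{equation}
Moreover, Duhamel's formula for $\pa_t-\Delta+1/\rho$ and the bound $\|S(t)\|_{L^p\to L^\infty}\le Ct^{-d/(2p)}$ give
\begin{equation}\label{interp}
\|z\|_\infty\le C\rho^{-\kappa}\big(\|z\|_p+\rho\|z\|_{\W_p}\big),\qquad0<\rho\le1.
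\end{equation}
The estimate for $f''$ follows from \eqref{linW}--\eqref{interp} with $\rho=1$. For $g'$, estimate \eqref{linLp} gives $\|z\|_p\le C\|g'\|_p$. Viewing $(-g',g')/\var$ as a source $f$ in \eqref{linW} gives $\|z\|_{\W_p}\le C\var^{-1}\|g'\|_p$. We conclude by taking $\rho=\var$.

\emph{The datum $g''$.} Let $W_0=0$ and $f=0$. Suppose first that $g(0)=0$ and that $L_3g$ is bounded. Then $(u,v-g/\gamma)$ solves \eqref{lin} with no singular source and with $f=(0,-L_3g/\gamma)$. Thus $\|z\|_{\W_p}\le C\|L_3g\|_p$, and \eqref{linLp}, \eqref{recover}, \eqref{interp} give
\begin{equation}\label{piece}
\|W\|_\infty\le C\rho^{-\kappa}\big(\|g\|_\infty+\rho\|L_3g\|_\infty\big),\qquad0<\rho\le1.
\end{equation}
Now let $g=g''$ have norm $1$ in $C^{\theta,\theta/2}$, and define
$$g_\rho(t):=e^{-t/\rho}S(d_3t)g(0)+\int_0^t\rho^{-1}e^{-\sigma/\rho}S(d_3\sigma)g(t-\sigma)\,d\sigma.$$
Then $\rho L_3g_\rho+g_\rho=g$ and $g_\rho(0)=g(0)$. By \eqref{gauss}, $|S(d_3\sigma)g(t-\sigma)-g(t)|\le C\sigma^{\theta/2}$. Hence
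$$\rho\|L_3g_\rho\|_\infty=\|g-g_\rho\|_\infty\le C\rho^{\theta/2}.$$
We decompose $g=g_1+\sum_{j\ge0}(g_{2^{-j-1}}-g_{2^{-j}})$. The series converges uniformly, so for fixed $\var$ the corresponding solutions may be summed. By \eqref{piece} with $\rho=2^{-j}$, the $j$-th term contributes at most $C2^{-j(\theta/2-\kappa)}$, which is summable. For $g_1$, the pair $(u,v-g_1/\gamma)$ has bounded initial data and the bounded source $(0,-L_3g_1/\gamma)$, so the first step applies.
\end{proof}

\subsection{Initial layer and proof of \eqref{rate}}

By Theorem \ref{thm1}, the functions $N,s,h$ belong to $C^{2+\theta,1+\theta/2}(\overline{Q_T})$ and satisfy the Neumann condition. In particular $R\in C^{\theta,\theta/2}(\overline{Q_T})$, and
$$L_3h=R-\mu h,\qquad L_2s=-R+\Gamma h-\mu s.$$
We use layer corrections of the type familiar from singularly perturbed ordinary differential equations. Set
$$J(\sigma):=F(N_{in},s_0-\ell(\sigma))-F(N_{in},s_0),\qquad m(\sigma):=\int_\sigma^\infty J.$$
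Then \eqref{layer} reads $\pa_\sigma\ell=J-\gamma\ell$. The right-hand side vanishes for $\ell=0$, and its derivative in $\ell$ is at most $-\gamma$. So $s_0-\ell$ stays between $s_{in}$ and $s_0$, and $|\ell(\sigma)|\le e^{-\gamma\sigma}|\ell(0)|$.

Differentiating the equation once and twice in $x$ produces linear equations with the same damping. Their sources are $O(|\ell|)$ and $O(|\ell|+|\nabla\ell|+|\nabla\ell|^2)$ respectively. Consequently
\begin{equation}\label{decay}
\|\ell(\sigma)\|_{C^2(\overline\Omega)}+\|m(\sigma)\|_{C^2(\overline\Omega)}\le Ce^{-\gamma\sigma/2}.
\end{equation}
Both $\ell$ and $m$ satisfy the Neumann condition, because they depend on $x$ only through $(N_{in},s_{in},h_{in})$.

From now on, $\ell,m,J$ are evaluated at $\sigma=t/\var$, and $w_\var(t):=e^{-\gamma t/(2\var)}$. Define
$$n:=N^\var-N-\var m,\qquad u:=s^\var-s+\ell,\qquad v:=h^\var-h-\ell,$$
and let $y(t)$ be the supremum of $|n|+|u|+|v|$ on $[0,t]\times\overline\Omega$. We have $u(0)=v(0)=0$ and $n(0)=-\var m(0)$. For small $\var$, we work on the maximal subinterval of $[0,T]$ starting at $0$ on which $y\le\var^{3/4}$.

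Let $a:=F_s(N,s)\ge0$ and $b:=F_N(N,s)$. These functions lie in $C^{2,1}(\overline{Q_T})$ and satisfy the Neumann condition. We extend $F$ from the quadrant to a smooth function on $\R^2$, and expand it around $(N+\var m,s-\ell)$. This gives
\begin{equation}\label{taylor}
F(N^\var,s^\var)-F(N,s)=J+au+bn+Z+E,\qquad|Z|\le Cy^2,\quad|E|\le Cw_\var(\var+y).
\end{equation}
Here $Z$ is the quadratic Taylor remainder, and $E$ collects two errors. The first comes from replacing the first derivatives of $F$ at $(N+\var m,s-\ell)$ by $a$ and $b$, and is $O(w_\var y)$. The second is
$$F(N+\var m,s-\ell)-F(N,s)-J=O(\var|m|+t|\ell|)=O(\var w_\var),$$
where we used $|N-N_{in}|+|s-s_0|\le Ct$.

Since $\pa_\sigma m=-J$, the prey error satisfies
$$L_1n=G(N^\var)-G(N)-(au+bn+Z+E)+\var d_1\Delta m,$$
so that $|L_1n|\le C(\var+y)$. By maximal regularity and the maximum principle,
\begin{equation}\label{nest}
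\|n\|_{\W_p(0,t)}+\|n\|_{L^\infty(Q_t)}\le C\big(\var+\|y\|_{L^p(0,t)}\big).
\end{equation}
Since $\pa_\sigma\ell=J-\gamma\ell$, the predator errors satisfy
\begin{align*}
L_2u+\frac{au+bn-\gamma v+Z-\var R}\var&=-\frac E\var+\Gamma(\ell+v)+\mu(\ell-u)-d_2\Delta\ell=:f_1',\\
L_3v-\frac{au+bn-\gamma v+Z-\var R}\var&=\frac E\var-\mu(\ell+v)+d_3\Delta\ell=:f_2'.
\end{align*}
Therefore $W:=(u,v-bn/\gamma)$ solves \eqref{lin}, with this $f'$ and with
$$f''=\big(0,-L_3(bn)/\gamma\big),\qquad g'=Z,\qquad g''=-\var R,\qquad\|W_0\|_\infty\le C\var.$$
Put $k:=1+w_\var/\var$, so that $\int_0^Tk\le T+2/\gamma$. By \eqref{decay} and \eqref{taylor}, $|f'|\le C(w_\var+ky)$. By \eqref{nest}, $\|f''\|_{L^p(Q_t)}\le C(\var+\|y\|_{L^p(0,t)})$. Lemma \ref{sup} and \eqref{nest} now give
$$y(t)\le C\Big(\var+\int_0^tky+\|y\|_{L^p(0,t)}+\var^{-\kappa}y(t)^2\Big).$$
The last term is at most $\var$, because $\kappa<1/2$ and $y\le\var^{3/4}$. By H\"older's inequality,
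$$y(t)^p\le C\var^p+C\int_0^tk\,y^p,$$
and Gronwall's lemma gives $y\le C_*\var$, with $C_*$ independent of $\var$.

For $\var\le\var_0$ small enough, $C_*\var<\var^{3/4}$. By continuity of $y$, the maximal subinterval is then all of $[0,T]$. As $P^\var-P=u+v$, this proves \eqref{rate} for $\var\le\var_0$. For $\var\in[\var_0,1]$, the solutions are uniformly bounded on $Q_T$ by comparison with a linear system, so \eqref{rate} holds with a larger constant.\qed

\subsection{Optimality of the rate}

Suppose that $N_{in}\not\equiv0$, and that $N^\var-N$ and $P^\var-P$ are $o(\var)$ in $L^\infty(Q_T)$ along a sequence. Fix $\tau>0$. By \eqref{rate}, along a subsequence, $(h^\var-h)/\var$ converges weakly-$*$ to some $w$ in $L^\infty((\tau,T)\times\Omega)$. Then
$$\frac{s^\var-s}\var\rightharpoonup-w,\qquad\frac{F(N^\var,s^\var)-F(N,s)}\var\rightharpoonup-aw.$$
We divide the difference of the two prey equations by $\var$ and pass to the limit in distributions. This gives $aw=0$. The strong maximum principle gives $N>0$ for $t>0$, hence $a=\alpha N/(1+\xi s)^2>0$ and $w=0$. It follows that
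$$L_3h^\var+\mu h^\var=\frac{F(N^\var,s^\var)-F(N,s)-\gamma(h^\var-h)}\var\rightharpoonup0.$$
The left-hand side converges to $R$ in distributions. As $\tau$ is arbitrary, $R\equiv0$ on $Q_T$. This proves \eqref{sharp}.

Finally, take constant data with $N_{in}>0$, $\eta N_{in}<1$ and $h_{in}=h_0$. With $c(N):=\alpha N/(\gamma+\alpha N)$, we have $H=c(N)P+O(P^2)$ as $P\to0$. Therefore
$$R(0)=H_N(G-\gamma H)+H_P(\Gamma H-\mu P_{in})+\mu H=P_{in}\big(c'G+\Gamma c^2\big)(N_{in})+O(P_{in}^2),$$
which is positive for small $P_{in}>0$. This completes the proof of Theorem \ref{thm2}.\qed

\section{Concluding remarks}

For regular data, both cross-diffusion systems have unique global classical solutions in every dimension. They approximate the microscopic model uniformly on bounded time intervals, with an error of order $\var$ that cannot be improved. No relation between the diffusion rates is needed, and the prey may be absent from part of the domain at time zero.

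For the rough data of \cite{CDS}, one case of uniqueness is not settled here: $\xi=0$, $d\ge5$ and $P_{in}\notin L^{d/2}$. These data are supercritical for the scaling described in the Introduction. Theorem \ref{thm1} still gives strong convergence along subsequences and classical regularity for $t>0$. It also gives uniqueness from every positive time onward, so two solutions with the same data could only separate at $t=0$.

\end{document}
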